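\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Generic criticality and non-universal spreading in a model of evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that Lipowski's model of biological evolution has a critical phase. For every sufficiently small threshold $r\ge0$, the density of active sites lies between two constant multiples of $t^{-1/2}$. The survival probability of spreading was expected to decay with the same exponent throughout this phase. We prove that it does not. When activity spreads into the absorbing state with all bond variables equal to $w_0$, where $r^{1/2}\le w_0\le r^{1/10}$, the survival exponent is smaller than $1/2$ by an amount of order $r/w_0$. It therefore depends on the absorbing state even inside the critical phase.
\end{abstract}
\maketitle

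Power laws that need no tuning of parameters are a central theme in the theory of complex systems. The best known examples, sandpiles~\cite{BTW} and the Bak--Sneppen model~\cite{BS}, owe them to a conservation law or to extremal dynamics. Lipowski~\cite{LIP} proposed a model of evolution that has neither. His simulations indicated that, for a threshold $0\le r<r_c\approx0.027$, both the density of active sites $\rho(t)$ and the survival probability $P(t)$ decay as $t^{-1/2}$. He expected this to hold whichever absorbing state the activity spreads into. Later studies of related models relied on this critical phase~\cite{LATER}.

Such behaviour is typical of the parity-conserving class, in which domain walls diffuse, branch and annihilate. The renormalization group predicts that weak branching is irrelevant in one dimension~\cite{CT}, although this has been disputed~\cite{BW}. The rigorous results known to us on the stability of a wall concern linear models, such as mixtures of the voter model and the exclusion process~\cite{CD,BFMP,SS}. These cover only $r=0$. For $r>0$ linearity is lost. In addition, a wall leaves a frozen record in the bond variables and reads it on its return.

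Memory of this kind is thought to cause the non-universal spreading exponents measured at isolated critical points~\cite{MEM}. The closest work to ours is that of Dickman and ben-Avraham~\cite{DBA}. They found that walkers partly reflected from unvisited territory have a continuously varying survival exponent, analytically for one walker and numerically for two. The same mechanism operates here. From the theory of excited random walks~\cite{ERW} we borrow the idea of bounding the drift site by site.

In this paper we prove that the critical phase exists, and that its survival exponent is not universal.

The model has a variable $w_e\in(-1/2,1/2)$ on every bond $e\in\mathbb Z+1/2$. A site $i$ is active if
\begin{equation}
w_{i-1/2}\,w_{i+1/2}<r .
\end{equation}
Every site has a Poisson clock of rate one. When the clock of an active site rings, its two bonds are redrawn uniformly and independently. The density $\rho(t)$ refers to independent uniform initial values. For spreading we start from the absorbing state $w_e\equiv w_0$, with $\sqrt r\le w_0<1/2$, and redraw the two bonds of one site. Then $P(t)$ is the probability that some site is active at time $t$.

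\medskip\noindent{\bf Theorem.} {\it There are $r_0>0$ and $B<\infty$ such that the following hold for $t\ge1$.

(i) For $0\le r\le r_0$,
\[
c\,t^{-1/2}\le\rho(t)\le C\,t^{-1/2}.
\]

(ii) Let $0<r\le r_0$ and $\alpha=\max(r/w_0,\,r^{9/10})$. Then $P(t)\le C't^{-1/2+B\alpha}$. If $w_0\le r^{1/10}$, so that $\alpha=r/w_0$, then
\[
c'\,t^{-1/2+\alpha/20}\le P(t)\le C'\,t^{-1/2+B\alpha}.
\]
The positive constants $c',C'$ may depend on $r$ and $w_0$.}
\medskip

Write $\rho\sim t^{-\delta}$ and $P\sim t^{-\delta'}$. Then $\delta=1/2$, whereas $\delta'\le1/2-\sqrt r/20$ for $w_0=\sqrt r$ and $\delta'\ge1/2-Br^{9/10}$ for $w_0\ge r^{1/10}$. For small $r$ the last two ranges are disjoint.

The proof is an induction over length scales. Its main ingredient is Lemma~4, which shows that the memory gives a wall only a small total drift at each site, however often the site is visited. Throughout, $r$ is small, $\kappa=1/100$ and $\gamma=3-\kappa$. The letters $C,c$ denote positive constants independent of $r$, $w_0$, the state and the scale. The letter $\theta$ denotes any quantity that tends to zero with $r$, with the same uniformity.

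We begin by hiding the magnitudes $|w_e|$. A {\it kink} is a site whose bonds have opposite signs; it is always active. An update of any other site is a {\it firing}. In an update we draw new magnitudes and multiply the old signs by independent fair coins.

We keep a set $F$ of {\it flagged} sites, containing all active ones. When a flagged site rings and proves inactive, we unflag it and {\it certify} it. When it proves active, we update it, flag it and its neighbours, and look at the two discarded magnitudes. We never look at current magnitudes.

Given these observations, the magnitudes have a product law conditioned on $|w_{i-1/2}w_{i+1/2}|\ge r$ at every certified site. Each factor, or prior, is either uniform on some interval $(a_e,1/2)$ or, for a {\it virgin} bond, the point mass at $w_0$. This follows by induction on the rings. A passed test adds a certificate, and an update at $i$ turns the certificates at $i\pm1$ into lower bounds on the outer bonds.

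A {\it state} consists of the signs, the priors, a finite set $F$ containing all kinks, and a finite set of certified sites disjoint from $F$. Only flagged sites ring, and states evolve as a Markov process. Our estimates are uniform in the initial state, so they apply at stopping times. Two states {\it agree left of $b$} if their data coincide on all bonds and sites left of $b$.

\medskip\noindent{\bf Lemma 1.} {\it (a) When a flagged site other than a kink rings, it fires with probability at most $\epsilon=4r[1+\ln(1/4r)]$ if neither bond is virgin, and at most $2r/w_0\le2\sqrt r$ otherwise.

(b) If two states agree left of $b$, their magnitudes can be coupled to be equal left of $b-D$, where $\Pr(D\ge k)\le q^k$ and $q=3r^{1/6}$.}

\smallskip\noindent{\it Proof.} We condition a product measure on an increasing event. By Harris' inequality~\cite{HARRIS} this lowers the probability of a decreasing event, which gives (a).

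For (b), draw the magnitudes from right to left. Given the bonds on its right, a bond $e<b$ has the same law in both states, except for a possible conditioning on $|w_e|\ge r/|w_{e+1}|$. By Harris' inequality, each magnitude is below $r^{2/3}$ with conditional probability at most $2r^{2/3}$. If $|w_{e+1}|\ge r^{2/3}$, the conditioning changes the law by at most $2r^{1/3}$ in total variation. So each successive pair of bonds, starting with $b\pm1/2$, produces equal values with probability at least $1-6r^{1/3}$. Equality then persists. $\square$
\medskip

Conditioning on the magnitudes in a half-line changes only one prior outside it. Hence magnitudes in separated intervals are independent up to an error exponentially small in the distance. Also, a group of consecutive flagged sites defines a state if we erase the other flags and kinks. With the same clocks and magnitudes, it evolves as in the full system until it meets the rest.

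To compare two states, we use common clocks, coins and new magnitudes. At each ring we couple the laws of the two old magnitudes maximally. If the states agree left of $0$, let $b(t)\le0$ be the largest point left of which they have agreed throughout $[0,t]$. A ring at distance $k$ left of $b(t)$ has different outcomes with probability at most $q^k$. Any ring changes the state only within distance $2$.

A state is odd or even according to its number of kinks. It is {\it clean} if $F$ is a single kink. We shall prove the following statements, and their mirror images, at all scales $\ell\ge\ell_0$, for suitable constants $K,M,\ell_0$. In (H3) and (H4) we start with $F\subset[-\ell,\ell]$ and stop at time $K^2\ell^2$, or when a site $\pm K\ell$ is flagged.
\begin{itemize}
\item[(H1)] $\E\int_0^{\ell^2}|F_t\cap[-\ell,\ell]|\,dt\le M\ell^2$.
\item[(H2)] $\E|b(\ell^2)|\le M\ell$.
\item[(H3)] An odd state becomes clean, except with probability $K^{-\gamma}$. An even state becomes empty, except with probability $1/2$.
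\item[(H4)] An odd state visits a clean state with the kink right of $0$, except with probability $K^{-1+\kappa}$.
\item[(H5)] From a clean state with the kink at $x\ge\ell$, with probability at least $K^{-1-\kappa}$ a clean state with the kink in $[K\ell,\infty)$ is visited before one with the kink in $(-\infty,0]$.
\end{itemize}

We record some consequences, valid up to the scale at which these statements are known. The {\it size} of a piece of evolution is the least integer $Z$ such that it lasts at most $Z^2$ and flags only sites at distance less than $Z$ from the origin. Start with $F\subset[-d,d]$ and run until the state is clean or empty. Iterating (H3) gives
\begin{equation}\label{tail}
\Pr(Z>\ell)\le C(d/\ell)^\gamma\quad\text{(odd)},\qquad \Pr(Z>\ell)\le C(d/\ell)^c\quad\text{(even)}.
\end{equation}
A {\it step} is the evolution from a clean state, through at least one ring, to the next clean state. Its size is measured from the initial kink. By (\ref{tail}) and (H1),
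\begin{equation}\label{rings}
\E[\text{number of rings in a step after its size passes }\ell]\le C\ell^{2-\gamma}.
\end{equation}
Apply (H2) with one state empty. The edge of $F$ then crosses a distance $2M\ell$ in time $\ell^2$ with probability at most $1/2$. It advances one site at a time, so
\begin{equation}\label{spread}
\Pr(\text{the edge of $F$ advances by $x\ell$ within time }\ell^2)\le Ce^{-cx}.
\end{equation}

The induction starts from $r=0$. The functions $f_1,f_2$ below are variants of those in Refs.~\cite{CD,BFMP,SS}.

\medskip\noindent{\bf Lemma 2.} {\it For $r=0$, (H1) and (H2) hold at all scales for some $M$, and so do (\ref{tail})--(\ref{spread}).}

\smallskip\noindent{\it Proof.} When a site rings, each of its bonds independently keeps its sign or copies the other one. Thus the ancestors of bonds perform coalescing random walks. Two neighbouring bonds have different ancestors with probability $O(t^{-1/2})$. Flags on other sites than kinks disappear at rate one, so (H1) follows.

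Consider an odd state with $+$ on the far left. Let $u_k$ count the pairs of bonds at distance $k$ with signs $(-,+)$. There are $u_k+k$ pairs $(+,-)$. The generator $\mathcal L$ therefore gives
\[
\mathcal Lu_k=u_{k+1}+u_{k-1}-2u_k\quad(k\ge2),\qquad \mathcal Lu_1=u_2-\tfrac32u_1+\tfrac14 .
\]
For $f_1=\sum_ku_k$ and $f_2=\sum_k(k+1)u_k$ we obtain
\[
\mathcal Lf_1=\tfrac14-\tfrac12u_1,\qquad \mathcal Lf_2=\tfrac12 .
\]
Every bond between the leftmost $-$ and the rightmost $+$ forms a $(-,+)$ pair with one of them. Hence the kinks span at most $C\sqrt{f_2}$. Next, cut the line at the point that has as many $-$ on its left as $+$ on its right, say $a$. Then $f_1\ge a^2$ and $u_k\le2a$, whence $f_2\ge cf_1^{3/2}$.

The cutting point is a martingale with variance rate at most $C(1+u_1)$. Starting from one kink, $\E\int_0^tu_1\le t/2$ and $\E f_2=t/2$. By Doob's inequalities the kinks spread by $O(\sqrt t)$ in the mean. The negative bonds of this process are the descendants of the right half-line, so (H2) and (\ref{spread}) follow.

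Let $F'$ be the set of flagged sites that are not kinks. Then $\mathcal L|F'|\le-|F'|+3(2u_1+1)$. Thus $\mathcal L(f_1+|F'|/72)\le-1/8$ unless $u_1=0$ and $|F'|<30$. From the latter states, cleaning in unit time has probability at least $c$. So the mean cleaning time is at most $C(1+f_1+|F|)$.

Starting in $[-d,d]$, it follows that $f_2$ exceeds $\ell^3$ before cleaning with probability at most $C(d/\ell)^3$. Otherwise $f_1\le C\ell^2$. While also $|F|\le C\ell^2$, each period of length $C\ell^2$ brings cleaning with probability at least $1/2$. Take $C\ln(\ell/d)$ periods and use (\ref{spread}). For $\ell\ge2d$ this gives $\Pr[Z>C\ell\ln^{3/2}(\ell/d)]\le C(d/\ell)^3$, which implies the odd case of (\ref{tail}).

In the even case the number of minority bonds is a nonnegative martingale with bounded jumps, of rate at least $c$ until it vanishes. It survives to time $t$ with probability at most $Cd/\sqrt t$. With (\ref{spread}) this proves the even case, and (\ref{rings}) follows as before. $\square$
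\medskip

We now follow one kink for $r>0$. Fix a cutoff $m\ge2$, and cancel any step whose size exceeds $m$ by restoring the previous state. Let $X_n$ be the position of the kink in this {\it cut walk}, and $\xi_n=X_{n+1}-X_n$. In a {\it simple} step the kink moves by one site, and the two other flagged sites then pass their tests, all within unit time. Simple steps in either direction have probability at least $c$. In Lemmas 3 and 4 we assume (H1)--(H5) up to scale $4K^2m$.

\medskip\noindent{\bf Lemma 3.} {\it Start the cut walk at distance $d\ge1$ from a half-line, and stop it when it lands there. For $\ell\le4m$:

(a) it gets to distance $\ell$ with probability at most $C(d/\ell)^{1-\kappa}$;

(b) the mean number of steps made from within distance $\ell$ is at most $Cd^{1-\kappa}\ell^{1+\kappa}$;

(c) the mean number of visits to the site at distance $\ell$ is at most $C\ell^{1+\kappa}$.

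\noindent For every $\ell$, the means in (b) and (c) are at most $C^\ell$.}

\smallskip\noindent{\it Proof.} Simple steps give the last claim, and hence the lemma for bounded $m$. By iterating (H4), the uncut process reaches size $\ell$ before landing with probability at most $C(d/\ell)^{1-\kappa}$. Summing over scales, it makes at most $Cd^{1-\kappa}\ell^{1+\kappa}$ steps on average before either event. By (\ref{tail}), one of these is cancelled with probability at most $Cd^{1-\kappa}\ell^{1+\kappa}m^{-\gamma}\le C(d/\ell)^{1-\kappa}$. This proves (a). From any point within distance $\ell$, the walk lands within $C\ell^2$ steps with probability at least $c$, so (b) follows.

Iterating (H5), a walk at distance $\ell$ lands before returning with probability at least $c\ell^{-1-\kappa}$. By (b), cancellations alter this by at most $C\ell^{1+\kappa}m^{-\gamma}$, which is negligible. This proves (c). $\square$
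\medskip

Count a firing as $+1$ if its old bonds have the sign that prevails on the far right, and as $-1$ otherwise. Let $V$ be the signed number of firings in a step that involve a virgin bond, and $\zeta$ the signed number of the others. Put $\chi=\xi-V$, with $\chi=0$ for a cancelled step. An update of a kink leaves the sum of the signs unchanged on average, while a firing displaces the wall on average by its sign. For an uncut step, therefore,
\begin{equation}\label{chi}
\E\chi=\E\zeta,\qquad|\chi|\le3Z .
\end{equation}

\medskip\noindent{\bf Lemma 4.} {\it For every site $z$ and bounded stopping time $\tau$ of the cut walk,
\begin{equation}\label{drift}
\Big|\E\sum_{n<\tau}\mathbf 1\{X_n=z\}\,\xi_n\Big|\le\theta .
\end{equation}
If (H1)--(H5) hold at all scales and $m\ge m_0(r)$, the same expression with $\chi_n$ in place of $\xi_n$ is at most $r^{19/20}$.}

\smallskip\noindent{\it Proof.} We first make the walk recurrent by changing it, symmetrically about $z$, beyond the region it can reach before $\tau$. Going outwards, we lower the cutoff to $2$. We do this so slowly that Lemma~3 remains valid with the local cutoff. Still further out, we let all tests pass unrecorded. There the increments are independent, symmetric and bounded. Together with simple steps, this shows that every site is visited infinitely often.

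Let $\Phi_k(\omega)$ be the mean sum of $\xi$ (or $\chi$) over the first $k$ steps made from $z$, starting in the state $\omega$. Let $\Phi^*<\infty$ be the supremum of $|\Phi_k(\omega)|$ over $\omega$ and over $k$ up to the bound on $\tau$. By the Markov property, the left side of (\ref{drift}) is at most $2\Phi^*$.

It suffices to consider $\omega$ with the kink at $z$. Let $\omega'$ agree with $\omega$ left of $z$ and be invariant under reflection in $z$ combined with reversal of signs. Then $\Phi_k(\omega')=0$. We couple the two walks in rounds, allowing one to wait while the other moves.

A round starts with both kinks at a site $b$ and the states agreeing left of $b$. The first round has $b=z$. The copies step simultaneously, with common clocks, coins and new magnitudes. Before each step we draw the old magnitudes as in Lemma~1(b). Let $Z,Z'$ be the two sizes, capped at $m+1$.

Call a step from $x$ {\it matched} if $x+Z\le b-D$, or if $D=0$ and neither copy fires. A matched step has the same course in both copies. Afterwards the states agree left of $b$ and left of the new position of the kink. Here we use the fact that an old bond on the right is discarded together with its left neighbour, so it passes no lower bound to the left. The round ends when a matched step lands right of $b$, or when a step is unmatched.

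Put $U=\max(Z,Z')+D$ for an unmatched step, and $U=0$ otherwise. An unmatched step has $U>b-x$. By Lemma~1, (\ref{tail}) and (\ref{rings}), each step satisfies
\begin{equation}\label{U}
\Pr(U\ge k)\le\min(\theta,\;Ck^{-\gamma},\;q^{k-m-1}),\qquad k\ge1 .
\end{equation}
We sum over dyadic values of $b-x$ with Lemma~3(b), using the bound $C^\ell$ beyond $4m$. Since $3/2+1+\kappa<\gamma$, the last step of the round has $\E U^{3/2}\le\theta$.

After an unmatched step the states agree left of $y=x-U$, and both kinks lie in $[y,y+d]$ with $d=2U$. We repair this situation in stages of two kinds.

If $d>d_0$, run each copy until it makes a step, from some site $x'$, with $x'-Z\le y$. By Lemma~3(b) and (\ref{tail}), that step has $\E Z^{3/2}\le Cd$. Lower $y$ by the larger of the two sizes, and let $d'$ be three times that size. We are in the same situation, with $\E d'^{3/2}\le Cd\le d^{3/2}/2$. The last inequality fixes $d_0$.

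If $d\le d_0$, draw the magnitudes as in Lemma~1(b), with $y$ in place of $b$. Run each copy until it arrives at $y-1$ or makes a step other than a simple one to the left. With probability at least $c$, we have $D=0$ and both arrive by simple steps. The last value discarded on the left is then the same in both copies. So they agree left of $y-1$, and a new round starts. Otherwise we lower $y$ as before, and $\E d'^{3/2}\le C$.

For a large constant $C_1$, the quantity $d^{3/2}+C_1$, set to zero on success, thus decreases in the mean by a fixed factor at every stage. By Minkowski's inequality, the total lowering of $y$ has $3/2$-moment at most $Cd^{3/2}$.

Consequently each round raises $b$ by at least $1-\Delta$, where $\Delta\ge0$ and $\E\Delta^{3/2}\le\theta$ given the past. Apply the Burkholder and Doob inequalities on dyadic blocks of rounds. Except with probability $\theta$, the first $k$ values of $\Delta$ sum to less than $k/2$ for all $k$.

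Say that the coupling fails if $y\le z$ at some point of a repair. We have shown that failure has probability at most $\theta$. Until failure, all steps from $z$ are simultaneous. Restarting the same estimate shows that the mean number of rounds with $b-z\le J$ before failure is at most $CJ$.

In a round with $b-z=j$, Lemma~3(a,c) bounds the mean number of steps from $z$ by $C(j+1)^{2\kappa}$ if $j\le4m$, and by $C^j$ otherwise. Let $\beta_j$ bound the difference of the two conditional means of $\xi$ (or $\chi$) in such a step. Then
\begin{equation}\label{main}
\Phi^*\le2\theta\,\Phi^*+C\sum_{J\le8m}J^{1+2\kappa}\max_{J/2\le j+1\le J}\beta_j+\sum_{j>4m}C^j\beta_j ,
\end{equation}
where $J$ runs over powers of $2$. Since $\beta_j\le C\E[U;U>j]$, (\ref{U}) gives $\beta_j\le\min(\theta,Cj^{1-\gamma})$, and $\beta_j\le Cq^{j/2}$ for $j>4m$. This proves (\ref{drift}).

For $\chi$ we also have
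\[
\beta_j\le C\epsilon(j+1)^{2-\gamma}+Cm^{1-\gamma}.
\]
To see this, remove the cutoff, at a cost $Cm^{1-\gamma}$, and use (\ref{chi}). For $j<30$ the bound follows from Lemma~1(a) and (\ref{rings}). For larger $j$, split $\zeta$ at the moment when the size passes $j/2$. The later part has mean at most $C\epsilon j^{2-\gamma}$ in modulus, for the same reason. The earlier parts coincide unless $D\ge j/2-1$, so their means differ by at most $Cj^3q^{j/2-1}\le C\epsilon j^{2-\gamma}$.

For large $m$, (\ref{main}) now yields
\[
\Phi^*\le C\sum_J\min(\epsilon J^{3\kappa},J^{-1+3\kappa})+\epsilon\le C\epsilon^{1-3\kappa}\le r^{19/20}/2 .\qquad\square
\]

We can now identify the behaviour at the first scale not covered by the hypotheses. Let $r=r_n\to0$ and $L=L_n\to\infty$. Assume that $r_n=0$, or that (H1)--(H5) hold for $\ell_0\le\ell<L$. Measure lengths in units of $L$ and times in units of $L^2$.

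\medskip\noindent{\bf Lemma 5.} {\it Suppose that $F_0$ is covered by a bounded number of intervals of length $o(1)$, with converging positions. Then $F_t$ converges in law, on bounded time intervals, to annihilating Brownian motions started from the limit points that carry an odd number of kinks. Away from time $0$ and from collisions, each particle is one kink making steps of at most $L^{4/5}$ lattice units in size. The time average of its number of flagged sites converges. This limit and the diffusion constant are those of $r=0$.}

\smallskip\noindent{\it Proof.} Consider first one kink, and take $m=L^{4/5}$. By (\ref{tail}), with high probability none of the first $CL^2$ steps is cancelled. A step coincides with a step of the $r=0$ process except with probability $\theta$. By (\ref{tail}) and (\ref{rings}), the quantity $\xi^2$, the duration and the time integral of $|F|$ are uniformly integrable. Their conditional means therefore converge uniformly to the $r=0$ values, and their sums obey the law of large numbers.

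Let $\phi$ be smooth with compact support. Lemma~4 bounds the conditional mean of $L^{-1}\sum_k\phi'(X_k/L)\xi_k$, taken between any two bounded stopping times, by $C_\phi\theta$. For $r=0$ this mean vanishes. By Taylor's formula the walk solves the martingale problem of Brownian motion, up to an error that vanishes uniformly. Taking for $\phi$ a bump function verifies Aldous' tightness criterion, and convergence follows~\cite{EK}.

In general, (\ref{tail}) shows that each initial group becomes clean or empty in time $o(1)$. While the kinks are more than $\eta$ apart, we follow them in boxes of radius $\eta/4$, renewed whenever a kink leaves its box. In these boxes they are independent up to an exponentially small error. Two kinks that come within $\eta$ form an even group. By (\ref{tail}) it vanishes before reaching size $\sqrt\eta$, except with a probability that tends to zero with $\eta$. Brownian motions have no triple or simultaneous collisions, so with high probability the other kinks do not interfere. By (H1), these short periods contribute negligibly to the time integral of $|F|$. Let $\eta\to0$. $\square$
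\medskip

Lemma~5 extends to arbitrary states. By (H2), we may cut the state to a large bounded window, at an arbitrarily small cost in probability. By (H1) and Markov's inequality, $|F|$ is then below a constant depending on $\eta$ and the window at some stopping time before $\eta^2$, except with probability $O(\eta)$. By (\ref{spread}), with high probability $F$ has spread by at most $\sqrt\eta$ until then. We apply the lemma from that time along subsequences, and then let $\eta\to0$.

Annihilating Brownian motions form a subset of coalescing ones. For any initial set, their one- and two-point densities at time $t$ are at most $Ct^{-1/2}$ and $Ct^{-1}$~\cite{TZ}. If they start in $[-2,2]$, at least two remain with probability $O(t^{-1/2})$, and at least three with probability $O(t^{-3/2})$.

To check the last bound, order the starting points $x_1<x_2<\dots$. If three coalescing paths remain, then the paths from $x_1,x_i,x_{i+1}$ are distinct for some $i$. By the Karlin--McGregor formula~\cite{KM} this has probability at most $C(x_{i+1}-x_i)t^{-3/2}$, and we sum over $i$. The constants in these Brownian estimates are universal: they do not depend on $K,M,\ell_0$.

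\medskip\noindent{\bf Lemma 6.} {\it There are $K,M,\ell_0,r_0$ such that (H1)--(H5) hold for all $\ell\ge\ell_0$ and $0\le r\le r_0$.}

\smallskip\noindent{\it Proof.} We first show that, in the setting of Lemma~5, the statements hold at scale $L$ with room to spare for large $n$, provided $K$ and $M$ exceed universal constants.

Take $t=K^2/\ln^2K$. Before this time the limiting particles reach $\pm K$ with probability $o(K^{-3})$. So (H3) fails with limiting probability $O(K^{-3}\ln^3K)$ in the odd case and $O(K^{-1}\ln K)$ in the even case. In the odd case, the time at which only one particle remains has bounded mean, and so has the distance of that particle from $0$. Hence (H4) fails with probability $O(K^{-1}\ln K)$. The limiting probability in (H5) is at least $1/K$.

In (H1), the initial period $\eta^2$ contributes $O(M\eta)$. The rest converges to a quantity whose mean is universally bounded, by the one-point density. Passing to the limit in the mean is allowed. Indeed, (H1) at scale $L/2$ bounds the mean uniformly in the initial state, and the Markov property then bounds the second moment.

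For (H2), the statement at scale $L/2$ gives the rescaled bound $\E|b(1)|\le2M+o(1)$. The largest jump of $b$ has mean $O(L^{-1}\ln L)$. Stopping when $|b|$ exceeds $M/2$, we get
\[
\E|b(1)|\le M/2+2M\Pr(|b(1)|>M/2)+o(1).
\]
It is enough to bound this probability by $1/5$.

Put $t_1=200^{-2}$. By (H2) at scale $L/200$, we have $|b(t_1)|\le M/8$ except with probability $0.04+o(1)$. Except with probability $0.05$, at most $\mu M$ limiting particles of the first copy visit $[-M,0]$ during $[t_1,1]$, where $\mu$ is universal. Put $g=1/(16\mu)$.

At time $t_1$ place a marker at $-M/8$. Move it to the midpoint of the first unflagged stretch of length $g$ on its left. Wait until the middle third of this stretch is flagged in either copy, and then move the marker again in the same way. With probability tending to one, the copies always agree left of the marker.

By Lemma~5, a flagged half-line advances by $g/3$ within time $cg^2$ with probability at most $1/10$, for a universal $c$. So each wait lasts at least $cg^2$ with conditional probability at least $1/2$. Except with probability $0.05$, the number of moves is then below a universal $\nu$. Each move has length at most $g(1+k)+o(1)$, where $k$ is the number of particles passed. No particle is passed twice, since none crosses the marker. The marker therefore ends within $M/8+g\mu M+g\nu+o(1)<M/2$ of the origin, if $M$ is large. This proves (H2).

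Now fix $K$, and fix $M$ at least twice the constant of Lemma~2. Taking $r_n=0$ above, we find $\ell_0$ such that the $r=0$ process satisfies all five statements, with room to spare, for $\ell\ge\ell_0$.

Suppose the lemma is false. Then there are $r_n\to0$ and first scales $L_n\ge\ell_0$ at which a statement fails. At a bounded scale, firings and mismatched magnitudes have vanishing probability by Lemma~1, so the statements follow from the case $r=0$. Hence $L_n\to\infty$, which contradicts the first part of the proof. $\square$
\medskip

We turn to the density. Take independent signs in $[-N,N]$, continue them as constants outside, use uniform priors, and flag all of $[-N,N]$. As $N\to\infty$ this converges locally to the infinite system.

For the lower bound, couple this state with the one in which all signs right of $0$ are reversed. The two have the same law. They agree left of $0$, and up to reversal they agree right of $0$. Let $t\le\ell^2$ and $x=8M\ell+1/2$. By (H2) and its mirror image, with probability at least $3/4$ their signs at time $t$ are equal at $-x$ and opposite at $x$. In that case one copy has a kink between $-x$ and $x$. Hence $\rho(t)\ge ct^{-1/2}$.

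Statement (H1) gives the upper bound on average over time. To obtain it at a fixed $t$, take a large constant $\Lambda$ and put $\lambda_k=\Lambda^{-k}\sqrt t$ and $t_k=t-\lambda_k^2$. We use the levels $k$ for which $\lambda_k$ exceeds a large constant $\ell_1$. At level $k$, tile the line with boxes of length $\lambda_k$, with an independent uniform offset. A box is occupied if it meets $F_{t_k}$.

Suppose the flagged sites of a box have diameter at most $\lambda_k^{9/10}$ and include an odd number of kinks. Then let $h\lambda_k$ be their distance from the other flagged sites. For other occupied boxes put $h=0$. Give the box the weight $\min(1,h^{-1/2})$.

Regard each occupied box of level $k+1$ as a child of the nearest occupied box of level $k$. By (\ref{spread}), the distance of the furthest child has an exponential tail on the scale $\lambda_k$. In particular, the number of children has root mean square at most $C\Lambda$.

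Suppose that $h\ge\ln^2\Lambda$. By (\ref{tail}) and (\ref{spread}), the box has exactly one child, whose value of $h$ is at least $\Lambda h/2$, except with probability $Ce^{-ch}+C\Lambda\lambda_k^{-c}$.

Suppose that $h<\ln^2\Lambda$, so that the weight is at least $1/\ln\Lambda$. Children further than $\lambda_k\ln^2\Lambda$ contribute negligibly. By Lemma~5 and the Brownian density bounds, the others have mean total weight at most $C\Lambda^{-1/2}\ln^2\Lambda$, once $\ell_1$ is large and $r_0$ is small.

Fix $\Lambda$ large. Let $n_k$ and $v_k$ be the mean number and the mean total weight of the occupied boxes. By the two cases and the Cauchy--Schwarz inequality,
\[
v_{k+1}\le\tfrac12v_k+C\lambda_k^{-c}n_k,\qquad n_{k+1}\le(1+C\lambda_k^{-c})n_k+C_2v_k .
\]
So $n_k+2C_2v_k$ grows by factors $1+O(\lambda_k^{-c})$, whose product is bounded. Initially it is $O(N/\sqrt t)$. A box of the last level produces a bounded mean number of flagged sites at time $t$. Letting $N\to\infty$ gives $\rho(t)\le Ct^{-1/2}$, which completes the proof of (i).

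It remains to study spreading. Initially three sites are flagged and all bonds but two are virgin. Let $Y$ be the number of negative bonds and $R\ge Y$ the number of non-virgin bonds. Let $\mathcal V$ count the firings so far that involve a virgin bond. All of these occur at positive sites, at the edge of the visited interval.

Call the state a {\it pair} if $F$ lies in two disjoint intervals of length at most $Y^{9/10}$, each with an odd number of kinks. The proof of (H3) also shows that, for small $r$ and large $\ell$, an even state becomes empty or a pair except with probability $K^{-\gamma}$. Thus the first bound in (\ref{tail}) applies to the time until this happens.

Start from a pair with $Y\ge Y_0$, where $Y_0=Y_0(r)$ is large, and surround its groups with boxes of radius $Y/4$. A {\it slice} lasts until the boundary of a box is flagged. We end it early if the first cleaning of a group exceeds size $Y^{19/20}$, or a later step exceeds size $Y^{4/5}$. The slice is irregular if it ends early or before both groups have been cleaned.

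By (H4) a slice has mean duration $O(Y^2)$. By (\ref{tail}) and (\ref{spread}) it is irregular with probability $O(Y^{-1/20})$. It ends with a value $Y'\in[Y/3,2Y]$, and a regular slice ends in a pair.

During a slice the two groups are independent, up to an exponentially small error. The increment of $Y-\mathcal V$ is the sum of $\chi$ over the steps of the right kink minus that for the left kink. Incomplete steps and irregular slices add a mean error $O(Y^{19/20})$. Apply Lemma~4, with $m=Y^{4/5}$, to each kink given the other, and sum over the sites of the boxes. For large $Y_0$ this gives
\begin{equation}\label{slice}
\big|\E[\,Y'-Y-(\mathcal V'-\mathcal V)\,]\big|\le Cr^{19/20}\,Y .
\end{equation}

Whenever a site at the edge is flagged, it becomes a kink and rings before its inner neighbour with probability $1/4$. So it is tested a bounded mean number of times before its virgin bond is discarded. By Lemma~1(a), $\E(\mathcal V'-\mathcal V)\le C(r/w_0)Y$. By Lemma~5, $\E(Y'/Y-1)^2\ge c$. Taylor's formula now gives, for $1/2\le s<1$,
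\begin{equation}\label{concave}
\E(Y'/Y)^s\le1+C\alpha-c(1-s).
\end{equation}

For the upper bound take $s=1-2B\alpha$, with $B$ large. After an irregular slice, continue until the next pair or extinction. By (\ref{concave}) and (\ref{tail}), the mean of $Y^s$ decreases by a factor $1-\alpha$ from one pair to the next. The time between them has $s/2$-moment at most $CY^s$. By subadditivity of $x^{s/2}$, the time until $Y<Y_0$ has $s/2$-moment at most $CY^s/\alpha$.

From there, $F$ becomes empty within unit time with a probability bounded below in terms of $Y_0$. Otherwise we wait for the next pair and repeat. The lifetime is thus a sum of a geometric number of terms with bounded conditional $s/2$-moments. Markov's inequality gives $P(t)\le C't^{-1/2+B\alpha}$.

For the lower bound let $\alpha=r/w_0\ge r^{9/10}$. With positive probability, simple steps lead to a pair with $Y=R=Y_1\ge4Y_0$. From there we run slices, and stop for good when one is irregular or ends with $Y<Y_0$. Let $p(L)$ be the probability that $R\ge L$ is reached. For $L>Y_1$, let $\tau$ be the end of the first slice at which we stop or have $R\ge L$.

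Denote the values at the beginnings of the slices before $\tau$ by $Y^{(j)},R^{(j)}$. By (\ref{concave}) with $s=1/2$, the mean of $\sqrt{Y^{(j)}}$ decays geometrically. So the slices with $2^k\le R^{(j)}<2^{k+1}$ contribute at most $C2^k\Pr(R_\tau\ge2^k)$ to $\E\sum_jY^{(j)}$. Summing over $k$,
\begin{equation}\label{sum}
\E\sum_jY^{(j)}\le C\,\E R_\tau .
\end{equation}

Each time a virgin bond is discarded, its new value is positive and below $r/w_0$ with probability $r/w_0$. With probability $1/2$ its outer site then rings before its inner site, and so fires. At most two such trials are pending at time $\tau$. Hence the mean number of these firings is at least $(\alpha/2)\E(R_\tau-Y_1)-2$. With (\ref{slice}) and (\ref{sum}) we get
\[
\E Y_\tau\ge Y_1+\tfrac{\alpha}{2}\,\E(R_\tau-Y_1)-2-Cr^{19/20}\,\E R_\tau .
\]
On the other hand, consider the three ways of stopping. An irregular ending contributes at most $C\E\sum_j(Y^{(j)})^{19/20}$. Therefore, for large $Y_0$,
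\[
\E Y_\tau\le2Lp(L)+Y_0+Cr^{19/20}\,\E R_\tau .
\]
Since $r^{19/20}\ll\alpha$, it follows that
\[
2Lp(L)\ge\frac\alpha4\,\E R_\tau\ge\frac\alpha4\int_0^Lp(x)\,dx .
\]
This differential inequality shows that the integral grows at least as $L^{\alpha/8}$. Hence $p(L)\ge c'L^{-1+\alpha/8}$.

Finally take $L=C\sqrt t\ln t$. By (\ref{spread}), $R$ reaches $L$ before time $t$ with probability $O(1/t)$. If it does so later, some site is active at time $t$. Thus $P(t)\ge c't^{-1/2+\alpha/20}$, and the theorem is proved. $\square$

\medskip
To summarize, the generic criticality proposed in Ref.~\cite{LIP} is rigorously established for an interval of thresholds, with $\delta=1/2$. The companion claim $\delta'=1/2$ is false in general. Weak virgin bonds push the outermost walls outwards by an amount proportional to the territory they gain, and this changes the exponent.

Our $r_0$ is small and not explicit. We say nothing about the transition near $r=0.027$, and the theorem does not conflict with the numerical data of Ref.~\cite{LIP}. We have not shown that $-\ln P(t)/\ln t$ converges; the bounds on $\delta'$ apply to its upper and lower limits. The exact dependence of $\delta'$ on $r$ and $w_0$ remains an open problem.

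\begin{thebibliography}{99}
\bibitem{BTW} P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. {\bf 59}, 381 (1987).
\bibitem{BS} P. Bak and K. Sneppen, Phys. Rev. Lett. {\bf 71}, 4083 (1993).
\bibitem{LIP} A. Lipowski, Phys. Rev. E {\bf 62}, 3356 (2000); cond-mat/0003450.
\bibitem{LATER} A. Lipowski, Phys. Rev. E {\bf 63}, 026105 (2001); A. Lipowski and M. Droz, cond-mat/0102169.
\bibitem{CT} J. L. Cardy and U. C. T\"auber, Phys. Rev. Lett. {\bf 77}, 4780 (1996); J. Stat. Phys. {\bf 90}, 1 (1998).
\bibitem{BW} F. Benitez and N. Wschebor, arXiv:1203.0235.
\bibitem{CD} J. T. Cox and R. Durrett, Bernoulli {\bf 1}, 343 (1995).
\bibitem{BFMP} V. Belitsky, P. A. Ferrari, M. V. Menshikov and S. Yu. Popov, Bernoulli {\bf 7}, 119 (2001); I. M. MacPhee, M. V. Menshikov, S. Volkov and A. R. Wade, arXiv:0810.0392.
\bibitem{SS} A. Sturm and J. M. Swart, arXiv:0706.4405.
\bibitem{MEM} I. Jensen and R. Dickman, Phys. Rev. E {\bf 48}, 1710 (1993); J. F. F. Mendes, R. Dickman, M. Henkel and M. C. Marques, J. Phys. A {\bf 27}, 3019 (1994); P. Grassberger, H. Chat\'e and G. Rousseau, Phys. Rev. E {\bf 55}, 2488 (1997).
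\bibitem{DBA} R. Dickman and D. ben-Avraham, cond-mat/0104470 and cond-mat/0207207.
\bibitem{ERW} M. P. W. Zerner, Probab. Theory Relat. Fields {\bf 133}, 98 (2005); E. Kosygina, T. Mountford and J. Peterson, arXiv:2008.06766.
\bibitem{HARRIS} T. E. Harris, Proc. Cambridge Philos. Soc. {\bf 56}, 13 (1960).
\bibitem{EK} D. Aldous, Ann. Probab. {\bf 6}, 335 (1978); S. N. Ethier and T. G. Kurtz, {\it Markov Processes: Characterization and Convergence} (Wiley, New York, 1986).
\bibitem{TZ} R. Munasinghe, R. Rajesh, R. Tribe and O. Zaboronski, Commun. Math. Phys. {\bf 268}, 717 (2006); R. Tribe and O. Zaboronski, Electron. J. Probab. {\bf 16}, 2080 (2011).
\bibitem{KM} S. Karlin and J. McGregor, Pacific J. Math. {\bf 9}, 1141 (1959).
\end{thebibliography}
\end{document}
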